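\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pd}{\partial}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\Av}[1]{\Big\langle#1\Big\rangle}
\newcommand{\inn}{\mathrm{i}}
\DeclareMathOperator{\diverg}{div}

\begin{document}

\title{\bfseries Non-classical particle transport with a finite mean free path: an asymptotic solution with a sharp error estimate}
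\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For Alt's model of transport with a non-exponential free path distribution, a formal asymptotic solution for a small mean free path $\eps$ is known if the second moment is finite and the cross section does not depend on position. In this paper we construct an asymptotic solution for distributions with only a finite mean, in smooth heterogeneous media, and prove an $L^1$ error estimate that is uniform on the macroscopic time interval. If the second moment is finite, the error is $O(\eps)$. We show that the diffusion approximation is in general less accurate and find the exact order of its error in the homogeneous one-speed case. For heavy tails we obtain fractional diffusion limits with rates. The initial layer is governed by a renewal equation and need not decay exponentially.
\end{abstract}

\section{Introduction}

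The linear Boltzmann equation~\cite{DM} presupposes that the distance between two collisions is exponentially distributed. Photons in clouds, neutrons in pebble bed reactors and moving cells are examples where this fails, and the distribution may even have a heavy tail~\cite{LV,ZDK}. A kinetic model admitting an arbitrary distribution was introduced in Ref.~\cite{Alt}, together with a diffusion approximation for asymptotically exponential distributions. Its steady-state version is known as the non-classical transport equation~\cite{LV}.

The time-dependent multi-speed problem was treated in Ref.~\cite{Ruk} by the method of Ref.~\cite{LK}. There the solution for a small mean free path is written as the sum of an outer solution, which obeys a diffusion equation, and an exponentially decaying inner solution. The construction is formal, requires a finite second moment, and uses a cross section independent of position.

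For the steady-state one-speed equation the diffusion limit was justified in Ref.~\cite{FG}. Weak convergence to fractional diffusion, without a rate, was proved in Ref.~\cite{FS} for the same equation in a homogeneous medium with an exact power tail. Time-dependent fractional equations were derived formally in Ref.~\cite{EGP}. Diffusion limits of semi-Markov evolutions are studied in Ref.~\cite{KL}, and expansions with an initial layer, in the averaging scaling, in Ref.~\cite{AKS}. For kinetic equations without memory, fractional limits are known from Refs.~\cite{JKO,MMM}, and rates from Ref.~\cite{BM}. The recent Refs.~\cite{BGLQ,PT,Fac} concern runs or waiting times with an infinite mean, which lead to ballistic or subdiffusive behaviour.

In this paper we construct an asymptotic solution of the time-dependent multi-speed problem and prove an error estimate for it. Only the first moment has to be finite, the tail need not be regularly varying, and both the cross section and the scattering kernel may depend on position. In our outer equation short runs produce diffusion, while long runs are retained as jumps. In a homogeneous one-speed medium, if $l$ is the free path in units of $\eps$, the error is at most of order $\mathbb{E}[l\min(\eps l,1)]$; the general statement is Theorem~\ref{th:main}. It has the following consequences.
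\begin{enumerate}
\item If the second moment is finite, the error is $O(\eps)$, as for the exponential distribution. The order of the error is optimal in this case and for regularly varying tails with exponent in $(1,2]$ (Theorem~\ref{th:sharp}).
\item The diffusion approximation holds with a rate in heterogeneous media (Theorem~\ref{th:diff}). In the homogeneous one-speed case its error is exactly of order $\eps+\mathbb{E}[l^2\min(\eps^2l^2,1)]$. This is $O(\eps)$ if and only if the tail is $O(l^{-3})$ (Theorem~\ref{th:sharp}).
\item For power tails with an infinite second moment we obtain fractional and logarithmically corrected diffusion in heterogeneous media, with rates (Theorem~\ref{th:frac}).
\item The inner solution of Ref.~\cite{Ruk} has to be replaced: it is in general wrong at the leading order (Section~\ref{sec:one}).
\end{enumerate}
To our knowledge, no error estimate for this model was available under a first or second moment condition alone.

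Several ideas are borrowed. Approximation by an $\eps$-dependent jump process is the idea behind accompanying laws~\cite{GK}. Two-sided bounds by truncated moments are familiar from the central limit theorem~\cite{Hall}. The initial layer is analysed by splitting of the kernel~\cite{Num} and by Wiener's lemma, which is a classical tool of renewal theory~\cite{Stone}.

Section~\ref{sec:model} sets out the model, and Section~\ref{sec:renewal} recasts it as a renewal equation. In Section~\ref{sec:asy} we construct and justify the asymptotic solution. Section~\ref{sec:diff} deals with diffusion approximations and lower bounds. Auxiliary estimates are proved in the Appendices.

\section{Non-classical particle transport: the model}
\label{sec:model}

A particle has a position $r\in\R^d$ and a velocity $v\in\V\subset\R^d\setminus\{0\}$, and has travelled the path $l$ since its last collision. The extinction coefficient is $\eps^{-1}\bar\sigma(r,v,l/\eps)$, and the scattering albedo is $\omega(r)\in[0,1]$. We use the fast time, the scaled duration of the current run and the collision rate,
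\[
\tau=t/\eps,\qquad a=l/(\eps|v|),\qquad \gamma(r,v,a)=|v|\,\bar\sigma(r,v,|v|a).
\]
In these variables the model of Refs.~\cite{Alt,Ruk} for the density $\xi(r,v,\tau,a)$ reads
\begin{equation}\label{eq:model}
\begin{gathered}
\pd_\tau\xi+\pd_a\xi+\eps v\cdot\nabla\xi+\gamma\xi=0,\\
\xi|_{a=0}=\omega\cK\int_0^\infty\gamma\xi\dd a+F,\qquad \xi|_{\tau=0}=\chi(r,v)\delta(a).
\end{gathered}
\end{equation}
Here $\nabla$ acts on $r$, $F(r,v,\tau)$ is the source, and
\[
\cK f(r,v)=\int_\V K(r,v,v')f(r,v')\dd v',\qquad K\ge0,\qquad \int_\V K(r,v,v')\dd v=1 .
\]
The quantity of interest is $\psi=\int_0^\infty\xi\dd a$. We write $\av{f}=\int_\V f\dd v$, denote the norm of $L^1(\R^d\times\V)$ by $\|f\|$, and put $\|f\|_W=\|f\|+\|\nabla f\|$.

\section{The renewal equation}
\label{sec:renewal}

We define
\[
p(r,y,v,a)=\gamma(r+y,v,a)\exp\Big\{-\int_0^a\gamma\Big(r+\frac{a'}{a}y,v,a'\Big)\dd a'\Big\}.
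\]
The duration of a run that starts at $r$ with the velocity $v$ has the probability density $p(r,\eps av,v,a)$. Every run is supposed to end:
\begin{equation}\label{eq:norm}
\int_0^\infty p(r,\eps av,v,a)\dd a=1\qquad\text{for all } r,\ v\text{ and }\eps\ge0 .
\end{equation}
Completed and uncompleted runs are described by the operators
\begin{align*}
p_\eps(a)f&=p(r-\eps av,\eps av,v,a)\,f(r-\eps av,v),\\
S_\eps(a)f&=\Big[\int_a^\infty p(r-\eps av,\eps a'v,v,a')\dd a'\Big]f(r-\eps av,v).
\end{align*}
In particular, $p_0$ and $S_0$ are multiplications by the local probability density and survival probability.

Let $\eta=\xi|_{a=0}+\chi\delta(\tau)$ be the rate at which runs begin, and let $*$ denote convolution in time over $[0,\tau]$. Integration of Eq.~\eqref{eq:model} along the characteristics yields
\begin{equation}\label{eq:renewal}
\eta=\omega\cK\,p_\eps*\eta+\chi\delta+F,\qquad \psi=S_\eps*\eta .
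\end{equation}
We take this as the definition of a solution. Under the assumptions of Section~\ref{sec:ass} there is $a_1>0$ such that the integral \eqref{eq:norm}, restricted to $[0,a_1]$, is at most $1/2$. Hence Eq.~\eqref{eq:renewal} is uniquely solvable by iteration on successive intervals of length $a_1$.

\begin{lemma}\label{lem:stab}
If $\eta=\omega\cK p_\eps*\eta+g$, where $g=g_0\delta+g_1(\tau)$, then $\|(S_\eps*\eta)(\tau)\|\le\int_{[0,\tau]}\|g\|$.
\end{lemma}

\begin{proof}
Eq.~\eqref{eq:norm} gives $\|S_\eps(a)f\|=\|f\|-\int_0^a\|p_\eps(a')f\|\dd a'$. Therefore
\begin{equation}\label{eq:balance}
\big\|(S_\eps*|\eta|)(\tau)\big\|=\int_{[0,\tau]}\big(\|\eta\|-\big\|p_\eps*|\eta|\big\|\big).
\end{equation}
It remains to note that $\|\eta\|\le\|p_\eps*|\eta|\|+\|g\|$.
\end{proof}

\section{Asymptotic solution for small mean free paths}
\label{sec:asy}

\subsection{Assumptions}
\label{sec:ass}

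\begin{enumerate}
\item[(A1)] The set $\V=-\V$ is bounded. The measure $\mathrm{d}v$ is finite, even, and not concentrated on a hyperplane. The medium is centrally symmetric: $\gamma(r,-v,a)=\gamma(r,v,a)$ and $K(r,-v,-v')=K(r,v,v')$.
\item[(A2)] $K\ge K_{\min}>0$, and $K$ is bounded together with its $r$-derivatives up to order $8$.
\item[(A3)] There is a function $P(v,a)$ such that $|\pd^\mu p|^2\le Pp$ for all derivatives in $(r,y)$ of order $0\le|\mu|\le8$, and
\[
Q(a)=\sup_v\int_a^\infty P(v,a')\dd a'
\]
is bounded and integrable on $(0,\infty)$.
\item[(A4)] If $p$ is extended by zero to $a<0$, then $\int_\R|p(r,0,v,a+a')-p(r,0,v,a)|\dd a\to0$ as $a'\to0$, uniformly in $r$ and $v$.
\end{enumerate}
Assumption (A1) covers isotropic media, both multi-speed and one-speed. Assumption (A3) implies $|\pd^\mu p|\le P$. If $\gamma$ does not depend on $r$, one takes $P=p$, and (A3) says that the mean is finite, uniformly in $v$. If $\gamma$ depends on $a$ alone, (A3) and (A4) hold for \emph{every} probability density with a finite mean. The rate $\gamma=\nu(r)/(1+a)$ is also admissible if $\nu$ is bounded with its derivatives and $\nu_0=\inf\nu>1$. In this case $P=C(1+a)^{-1-\nu_0}\ln^{16}(2+a)$.

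The results are expressed through
\begin{equation}\label{eq:scales}
\theta=\theta(\eps)=\eps^2\int_0^{1/\eps}aQ(a)\dd a,\qquad
\beta=\beta(\eps)=\int_0^\infty\min(\eps a,1)\,Q(a)\dd a .
\end{equation}
When $P$ is comparable to $p$, the macroscopic time scale is $\tau\sim1/\theta$. The quantity $\beta$ will bound the error. It is nondecreasing in $\eps$ and tends to zero with $\eps$. For example,
\[
\begin{array}{lll}
\theta\asymp\eps^2, & \beta\asymp\eps, & \text{if }\int aQ\dd a<\infty,\\
\theta\asymp\eps^2\ln(1/\eps),\quad & \beta\asymp\eps\ln(1/\eps),\quad & \text{if }Q\asymp(1+a)^{-2},\\
\theta\asymp\eps^\nu, & \beta\asymp\eps^{\nu-1}, & \text{if }Q\asymp(1+a)^{-\nu},\ 1<\nu<2 .
\end{array}
\]
Below $\eps$ is small, and $c$, $C$ are positive constants independent of $\eps$. We have $c\eps^2\le\theta\le\eps\beta\le\eps$, and hence $\eps\le C\beta$. Integration by parts gives, uniformly in $v$,
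\begin{equation}\label{eq:mom}
\int P\min(\eps a,1)\dd a\le C\eps,\quad
\int P\min(\eps^2a^2,1)\dd a\le2\theta,\quad
\int Pa\min(\eps a,1)\dd a\le2\beta .
\end{equation}

Smoothness in $r$ is measured by the norms
\[
|f|_k=\int_{\R^d}\|f\|_{k,z}\dd z,\qquad
\|f\|_{k,z}^2=\sum_{|\mu|\le k}\int|\pd^\mu f|^2W_z\dd r,\qquad W_z(r)=\e^{-\sqrt{1+|r-z|^2}} .
\]
For functions of $(r,v)$ we also take the supremum over $v$. The norm $|\cdot|_k$ is translation invariant, is finite for Schwartz functions, and dominates the $W^{k,1}$ and $H^k$ norms. Multiplication by a function with $k$ bounded derivatives is bounded in it. We write $O_k(x)$ for a term whose norm $|\cdot|_k$ is at most $Cx$. The last assumption concerns the data.
\begin{enumerate}
\item[(A5)] $\chi=O_4(1)$, $F=O_4(\theta)$ uniformly in $\tau$, and $1-\omega$ and its derivatives up to order $4$ are bounded by $C\theta$.
\end{enumerate}
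For a finite second moment this is the scaling of absorption and sources used in Ref.~\cite{Ruk}.

\subsection{Representation of the solution}

There is an even function $\varPsi(r,v)\ge K_{\min}$ with $\cK\varPsi=\varPsi$ and $\av{\varPsi}=1$. There is also a parity-preserving operator $\cR$ such that $(\cI-\cK)\cR f=f$ whenever $\av f=0$ (see Appendix~\ref{app:K}). We put
\[
m(r,v)=\int_0^\infty a\,p(r,0,v,a)\dd a,\qquad \varPhi=\frac{\varPsi}{\av{m\varPsi}},\qquad M=m\varPhi .
\]
By (A3) and (A4), $c\le m\le C$. Thus $\av M=1$, and $\varPhi$ is smooth and bounded from above and below.

We fix $T>0$ and show that on the interval $0\le\tau\le T/\theta$
\[
\psi=M\,n(r,\tau)+\psi^\inn(r,v,\tau)+O(\beta),
\]
where $Mn$ is the outer solution and $\psi^\inn$ is the inner one. By Lemma~\ref{lem:stab} it suffices to satisfy Eq.~\eqref{eq:renewal} up to a residual of total mass $O(\beta)$. We take $F=0$ until the end of Section~\ref{sec:match}.

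\subsection{The outer expansion}

We introduce
\begin{gather*}
G_f(y)=p(r-y,y,v,a)f(r-y,v)-p(r,y,v,a)f(r,v),\\
\cP=\int_0^\infty p_\eps(a)\dd a,\qquad \varGamma f=-\diverg(v\,mf).
\end{gather*}
Eq.~\eqref{eq:norm} implies $(\cP-\cI)f=\int_0^\infty G_f(\eps av)\dd a$. Moreover, $G_f(0)=0$ and $\int_0^\infty a\,(v\cdot\nabla_y)G_f(0)\dd a=\varGamma f$. For $k+j\le4$ the $j$-th derivatives of $G_f$ in $y$ are $O_k(P|f|_{k+j})$. Here and below, bounds containing $P$ are understood for each fixed $v$.

If $f$ is even in $v$, the even part of $G_f(\eps av)$ is $\frac12[G_f(\eps av)+G_f(-\eps av)]$. Taylor's formula and Eq.~\eqref{eq:mom} therefore yield
\begin{subequations}\label{eq:E}
\begin{align}
|(p_\eps-p_0)(a)f|_k&\le CP\min(\eps a,1)|f|_{k+1},\label{eq:E1}\\
|(\cP-\cI)f|_k&\le C\eps|f|_{k+1},\label{eq:E2}\\
|(\cP-\cI-\eps\varGamma)f|_k&\le C\eps\beta|f|_{k+2},\label{eq:E3}\\
|[(\cP-\cI)f]_{\mathrm{even}}|_k&\le C\theta|f|_{k+2}\quad\text{for even }f .\label{eq:E4}
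\end{align}
\end{subequations}
The bound \eqref{eq:E1} also holds with the $L^1$ norm on the left and the $W^{1,1}$ norm on the right.

We fix a large number $A\ge1$, independent of $\eps$, and define the \emph{outer equation}
\begin{equation}\label{eq:outer}
\pd_\tau n=\cL_\eps n+\av F,\qquad n|_{\tau=0}=n_0\equiv\av\chi,\qquad
\cL_\eps=\eps^2\cD_A+\cJ_\eps-(1-\omega)\av\varPhi ,
\end{equation}
where
\begin{align}
\cD_An&=\av{\varGamma\cR\cK\varGamma(\varPhi n)}
+\Av{\int_0^Aa^2\Big[\tfrac12(v\cdot\nabla)^2(p\varPhi n)-v\cdot\nabla\big((v\cdot\nabla_yp)\varPhi n\big)\Big]_{y=0}\dd a},\label{eq:DA}\\
\cJ_\eps n&=\Av{\int_A^\infty G_{\varPhi n}(\eps av)\dd a}.\label{eq:J}
\end{align}
The square bracket in Eq.~\eqref{eq:DA} equals $\frac12(v\cdot\nabla_y)^2G_{\varPhi n}(0)$. The operator $\cD_A$ has the form $\diverg(D_A\nabla n+B_An)$. It accounts for short runs and for the correlation between successive runs. The operator $\cJ_\eps$ describes long runs as instantaneous jumps. The argument that gave Eq.~\eqref{eq:E4} shows that $|\cL_\eps n|_k\le C\theta|n|_{k+2}$ for $k\le2$.

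\begin{lemma}\label{lem:energy}
If $A$ is large enough, the matrix $D_A$ is uniformly positive definite, and $|\e^{\tau\cL_\eps}n|_k\le\e^{C\theta\tau}|n|_k$ for $0\le k\le4$.
\end{lemma}

This is proved in Appendices~\ref{app:K} and~\ref{app:energy}. Consequently, on $[0,T/\theta]$,
\begin{equation}\label{eq:nb}
n=O_4(1),\qquad \pd_\tau n=O_2(\theta),\qquad \pd_\tau^2n=O_0(\theta^2).
\end{equation}

The outer approximation to $\eta$ is $\zeta=\varPhi n+\zeta_1+\zeta_2$, where
\begin{gather*}
\zeta_1=\cR\cK[(\cP-\cI)\varPhi n]_{\mathrm{odd}},\qquad \zeta_2=\cR\cK(w-\av w\varPsi),\\
w=[(\cP-\cI)\varPhi n]_{\mathrm{even}}+\eps^2\varGamma\cR\cK\varGamma(\varPhi n)-M\pd_\tau n-(1-\omega)\varPhi n .
\end{gather*}
Eqs.~\eqref{eq:E} and \eqref{eq:nb} give
\begin{equation}\label{eq:zb}
\zeta_1=\eps\cR\cK\varGamma(\varPhi n)+O_2(\eps\beta),\qquad \zeta_2=O_2(\theta),\qquad \pd_\tau(\zeta_1+\zeta_2)=O_0(\eps\theta).
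\end{equation}
The outer equation is the solvability condition up to a small error. Indeed, the linear Taylor term of $G_{\varPhi n}(\eps av)$ is odd in $v$, so that
\[
\av w=\Av{\int_0^A\big[G_{\varPhi n}(\eps av)-\tfrac12\eps^2a^2(v\cdot\nabla_y)^2G_{\varPhi n}(0)\big]\dd a}=O_0(\eps^3)=O_0(\theta\beta).
\]
Eqs.~\eqref{eq:E2}, \eqref{eq:E3} and \eqref{eq:zb} yield
\[
\cP\zeta=\zeta+(\cP-\cI)\varPhi n+\eps^2\varGamma\cR\cK\varGamma(\varPhi n)+O_0(\theta\beta).
\]
Since $\cK\varPhi=\varPhi$ and $\cP\zeta-M\pd_\tau n=\varPhi n+O_0(\eps)$, it follows that
\[
\omega\cK(\cP\zeta-M\pd_\tau n)=\cK\zeta+\cK[(\cP-\cI)\varPhi n]_{\mathrm{odd}}+\cK w+O_0(\theta\beta).
\]
On the other hand, $(\cI-\cK)\zeta=\cK[(\cP-\cI)\varPhi n]_{\mathrm{odd}}+\cK w-\av w\varPsi$. Hence
\begin{equation}\label{eq:stat}
\zeta-\omega\cK(\cP\zeta-M\pd_\tau n)=O_0(\theta\beta).
\end{equation}

We now take the delay into account. We extend $n$, $\zeta_1$ and $\zeta_2$ to $\tau<0$ by their values at $\tau=0$. Then
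\begin{multline*}
\int_0^\infty p_\eps(a)\zeta(\tau-a)\dd a-(\cP\zeta-M\pd_\tau n)
=\int_0^\infty p_\eps(a)\big[(\zeta_1+\zeta_2)(\tau-a)-(\zeta_1+\zeta_2)(\tau)\big]\dd a\\
+\int_0^\infty(p_\eps-p_0)(a)\varPhi\,[n(\tau-a)-n(\tau)]\dd a
+\int_0^\infty p_0(a)\varPhi\,[n(\tau-a)-n(\tau)+a\pd_\tau n(\tau)]\dd a .
\end{multline*}
The first term is $O_0(\eps\theta)$ by Eq.~\eqref{eq:zb}. The second is $O_0(\theta\beta)$ by Eqs.~\eqref{eq:E1} and \eqref{eq:mom}. The last bracket is always $O_0(\theta a)$, and it is $O_0(\theta^2a^2)$ if $a\le\tau$. The integral of its norm over $0\le\tau\le T/\theta$ is therefore at most $Ca\min(\theta a,1)$. So the third term has total mass at most $C\beta(\theta)\le C\beta$.

Finally, the convolution in Eq.~\eqref{eq:renewal} involves only $a\le\tau$. The remaining part is
\[
\omega\cK\int_\tau^\infty p_\eps(a)\zeta(0)\dd a=\cK S_0(\tau)\varPhi n_0+\text{error}.
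\]
The norm of the error is at most $C\av{\int_\tau^\infty P[\min(\eps a,1)+\eps]\dd a}$, and the integral of this over $\tau$ is at most $C\beta$. Together with Eq.~\eqref{eq:stat} this gives
\begin{equation}\label{eq:reso}
\zeta-\omega\cK p_\eps*\zeta=\cK S_0\varPhi n_0+g^{\mathrm o},\qquad \int_0^{T/\theta}\|g^{\mathrm o}\|\dd\tau\le C\beta .
\end{equation}

\subsection{The inner expansion}

In the initial layer the memory cannot be expanded, because the layer lasts as long as a run. Let $\eta^0$, $\psi^0$ be the solution of Eq.~\eqref{eq:renewal} with $\eps=0$, $\omega=1$ and $F=0$. In this problem $r$ is only a parameter. We define
\begin{equation}\label{eq:inner}
\eta^\inn=\eta^0-\varPhi n_0,\qquad
\psi^\inn=\psi^0-Mn_0=S_0*\eta^\inn-\bar S_0\varPhi n_0,\qquad \bar S_0(\tau)=\int_\tau^\infty S_0(a)\dd a .
\end{equation}
Then
\begin{equation}\label{eq:etai}
\eta^\inn=\cK p_0*\eta^\inn+\chi\delta-\cK S_0\varPhi n_0 .
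\end{equation}
The following estimate is proved in Appendix~\ref{app:layer}.

\begin{lemma}\label{lem:layer}
For $0<\lambda\le1$ we have $\int_{[0,\infty)}\e^{-\lambda\tau}\|\eta^\inn\|_W\le C\lambda^{-1}\beta(\lambda)\|\chi\|_W$.
\end{lemma}

The norm $\|\psi^\inn(\tau)\|$ does not exceed $N(\tau)=\|(S_0*|\eta^\inn|)(\tau)\|+\|\bar S_0(\tau)\varPhi n_0\|$. By Eqs.~\eqref{eq:balance} and \eqref{eq:etai},
\[
N'=\|\eta^\inn\|-\big\|p_0*|\eta^\inn|\big\|-\|S_0\varPhi n_0\|\le0,\qquad N(0)\le2\|\chi\| .
\]
Lemma~\ref{lem:layer} and the bound $S_0\le Q$ give $\int_0^\infty\e^{-\lambda\tau}N\dd\tau\le C\beta(\lambda)/\lambda$. Since $N$ is nonincreasing, we obtain
\begin{equation}\label{eq:decay}
\min(\lambda\tau,1)\|\psi^\inn(\tau)\|\le\lambda\int_0^{1/\lambda}N(\tau')\dd\tau'\le C\beta(\lambda),\qquad 0<\lambda\le1 .
\end{equation}

\subsection{Initial conditions and matching}
\label{sec:match}

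The last terms of Eqs.~\eqref{eq:reso} and \eqref{eq:etai} are designed to cancel. However, $\eta^\inn$ need not be integrable in time, so we damp it and put $\tilde\eta=\e^{-\eps\tau}\eta^\inn$. By Lemma~\ref{lem:layer}, $\int\|\tilde\eta\|_W\le C\beta/\eps$. Eq.~\eqref{eq:etai} yields
\begin{gather*}
\tilde\eta-\omega\cK p_\eps*\tilde\eta=\chi\delta-\cK S_0\varPhi n_0+g^\inn,\\
g^\inn=(1-\e^{-\eps\tau})\cK S_0\varPhi n_0+\cK(\e^{-\eps a}p_0-p_\eps)*\tilde\eta+(1-\omega)\cK p_\eps*\tilde\eta .
\end{gather*}
The first term of $g^\inn$ has total mass at most $C\beta$ by the definition of $\beta$. The other two have total mass at most $C\eps\int\|\tilde\eta\|_W\le C\beta$, by Eqs.~\eqref{eq:E1} and \eqref{eq:mom}. Thus $\zeta+\tilde\eta$ satisfies Eq.~\eqref{eq:renewal} with the residual $g^{\mathrm o}+g^\inn$. Lemma~\ref{lem:stab} gives
\begin{equation}\label{eq:first}
\|\psi-S_\eps*(\zeta+\tilde\eta)\|\le C\beta,\qquad 0\le\tau\le T/\theta .
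\end{equation}

It remains to simplify $S_\eps*(\zeta+\tilde\eta)$. All $O$-terms below refer to the norm $\|\cdot\|$. For each $v$, the norm of $S_\eps(a)-S_0(a)$ from $W^{1,1}$ to $L^1$ is at most $C\int_a^\infty P\min(\eps a',1)\dd a'$. By Eq.~\eqref{eq:mom} this is at most $C\eps$, and its integral over $a$ is at most $C\beta$. We also have
\[
\zeta=\varPhi n+O(\eps),\qquad n(\tau-a)-n(\tau)=O(\min(\theta a,1)),\qquad \min(\eps\tau,1)\bar S_0(\tau)\le\beta .
\]
Hence
\[
S_\eps*\zeta=(m-\bar S_0)\varPhi n+O(\beta)=Mn-\e^{-\eps\tau}\bar S_0\varPhi n_0+O(\beta).
\]
Since $aQ(a)$ is bounded, $S_\eps(a)-\e^{-\eps a}S_0(a)$ has norm at most $C\eps$ from $W^{1,1}$ to $L^1$, uniformly in $a$. Therefore
\[
S_\eps*\tilde\eta=\e^{-\eps\tau}S_0*\eta^\inn+O(\beta).
\]
The sum of the last two formulas is $Mn+\e^{-\eps\tau}\psi^\inn+O(\beta)$. By Eq.~\eqref{eq:decay} with $\lambda=\eps$, the factor $\e^{-\eps\tau}$ may be omitted. Together with Eq.~\eqref{eq:first} this proves $\|\psi-Mn-\psi^\inn\|\le C\beta$ for $F=0$. By linearity, this bound and the bound \eqref{eq:decay} are proportional to $|\chi|_4$.

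The source is included by superposition. Its contributions to $\psi$ and $n$ are integrals over $\tau'$ of solutions started at time $\tau'$ from the data $F(\tau')=O_4(\theta)$. The errors of these solutions add up to at most $C\beta$. Their inner solutions are $O(\theta)$ for $\tau-\tau'\le1/\eps$, and $O(\theta\beta)$ afterwards by Eq.~\eqref{eq:decay}. So they add up to at most $C(\theta/\eps+\beta)\le C\beta$.

\subsection{Summary}

We have proved the following result.

\begin{theorem}\label{th:main}
Suppose that Eq.~\eqref{eq:norm} and (A1)--(A5) hold, and let $A$ be as in Lemma~\ref{lem:energy}. Let $n$ solve the outer equation \eqref{eq:outer}, and let $\psi^\inn$ be given by Eq.~\eqref{eq:inner}. For every $T>0$ there is $C$ such that, for all small $\eps$,
\[
\sup_{0\le\tau\le T/\theta(\eps)}\big\|\psi(\tau)-Mn(\tau)-\psi^\inn(\tau)\big\|_{L^1(\R^d\times\V)}\le C\beta(\eps).
\]
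The inner solution does not depend on $\eps$, and $\|\psi^\inn(\tau)\|\le C\beta(1/\tau)$ for $\tau\ge1$. If $\int aQ\dd a<\infty$, the error is $O(\eps)$ for $0\le t\le T/\eps$.
\end{theorem}

\section{The diffusion approximations}
\label{sec:diff}

\subsection{Finite second moment}

If $\int aQ\dd a<\infty$, one may put $A=\infty$ in Eq.~\eqref{eq:DA}. The error of doing so is measured by
\[
\varrho(\eps)=\int_0^\infty a\min(\eps^2a^2,1)\,Q(a)\dd a ,
\]
which tends to zero with $\eps$.

\begin{theorem}\label{th:diff}
Under the assumptions of Theorem~\ref{th:main}, let $\int aQ\dd a<\infty$, $\omega=1-\eps^2\alpha(r)$ and $F=\eps^2\bar F(r,v,\eps^2\tau)$. Let $u(r,s)$ solve
\[
\pd_su=\cD_\infty u-\alpha\av\varPhi u+\av{\bar F},\qquad u|_{s=0}=\av\chi .
\]
Then $\|\psi(\tau)-Mu(\eps^2\tau)-\psi^\inn(\tau)\|\le C[\eps+\varrho(\eps)]$ for $0\le\tau\le T/\eps^2$.
\end{theorem}

\begin{proof}
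With $G=G_{\varPhi n}$ and $y=\eps av$ we have
\[
(\eps^2\cD_A+\cJ_\eps-\eps^2\cD_\infty)n=\frac12\Av{\int_A^\infty\big[G(y)+G(-y)-(y\cdot\nabla_y)^2G(0)\big]\dd a}.
\]
The odd Taylor terms cancel, so the bracket is $O_0(P\min(|y|^4,|y|^2)|n|_4)$. Hence the right-hand side is $O_0(\eps^2\varrho)$. In the time $s=\eps^2\tau$, the difference $n-u$ thus solves the diffusion equation with zero initial value and a source $O_0(\varrho)$. Since $D_\infty\ge D_A$, the estimate of the local part in Appendix~\ref{app:energy} applies and gives $n-u=O_0(\varrho)$. It remains to use Theorem~\ref{th:main}.
\end{proof}

\subsection{Infinite second moment}

We consider the heterogeneous medium
\begin{equation}\label{eq:power}
\gamma=\frac{\nu}{1+a}+\gamma_1(r,v,a)\ge\frac{c}{1+a},\qquad |\pd_r^\mu\gamma_1|\le\frac{C}{(1+a)^3}\quad(|\mu|\le8),\qquad 1<\nu\le2 .
\end{equation}
Here $|\pd^\mu p|\le Cp$, so Eq.~\eqref{eq:norm} and (A3) hold with $P=C(1+a)^{-1-\nu}$. We put $E=\exp(-\int_0^\infty\gamma_1\dd a)$ and $f=E\varPhi u$, and define
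\begin{align*}
&\theta_\nu=\eps^\nu, &&\cA u=\frac\nu2\Av{\int_0^\infty\frac{f(r+xv,v)+f(r-xv,v)-2f(r,v)}{x^{1+\nu}}\dd x} &&(\nu<2),\\
&\theta_2=\eps^2\ln(1/\eps), &&\cA u=\av{(v\cdot\nabla)^2f} &&(\nu=2).
\end{align*}
In an isotropic medium with $\nu<2$, $\cA u=-(-\Delta)^{\nu/2}(b\,u)$ with a positive function $b(r)$.

\begin{theorem}\label{th:frac}
Suppose that (A1), (A2), (A4) and Eq.~\eqref{eq:power} hold, $|\chi|_4<\infty$, $\omega=1$ and $F=0$. The problem $\pd_su=\cA u$, $u|_{s=0}=\av\chi$ has a unique solution on $[0,T]$ with bounded $|u|_4$. For $0\le\tau\le T/\theta_\nu$,
\[
\|\psi(\tau)-Mu(\theta_\nu\tau)-\psi^\inn(\tau)\|\le
\begin{cases}C(\eps^{\nu-1}+\eps^{2-\nu}),&1<\nu<2,\\ C/\ln(1/\eps),&\nu=2 .\end{cases}
\]
\end{theorem}

\begin{proof}
For $a\ge1$ the difference $\int_0^a\gamma_1(r+a'y/a,v,a')\dd a'-\int_0^\infty\gamma_1(r,v,a')\dd a'$ is $O((1+|y|)/a)$, together with its derivatives of order at most two. Hence $p=\nu Ea^{-1-\nu}+O((1+|y|)a^{-2-\nu})$, with the same derivatives. The remainder contributes to $\cJ_\eps u$ at most
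\[
C|u|_2\int_A^\infty(1+\eps a)a^{-2-\nu}\min(\eps^2a^2,1)\dd a\le C\eps^2|u|_2 .
\]
After the substitution $x=\eps a$, the main term contributes
\[
\frac{\nu\eps^\nu}{2}\Av{\int_{\eps A}^\infty\frac{f(r+xv,v)+f(r-xv,v)-2f(r,v)}{x^{1+\nu}}\dd x}=\theta_\nu\cA u+O_0(\eps^2|u|_4),
\]
where Taylor's formula is used for $x\le1$. Therefore
\begin{equation}\label{eq:cons}
|(\theta_\nu^{-1}\cL_\eps-\cA)u|_0\le C\eps^2\theta_\nu^{-1}|u|_4 .
\end{equation}
Since $\theta\asymp\theta_\nu$, Lemma~\ref{lem:energy} shows that the functions $n(s/\theta_\nu)$ are bounded in $|\cdot|_4$ on $[0,T]$. By Eq.~\eqref{eq:cons} and Lemma~\ref{lem:energy} with $k=0$, they form a Cauchy family in $|\cdot|_0$ as $\eps\to0$. The limit has bounded norm $|\cdot|_4$ and solves $\pd_su=\cA u$. By the same two estimates, any such solution differs from $n(s/\theta_\nu)$ by $O_0(\eps^2/\theta_\nu)$. This gives uniqueness and, with Theorem~\ref{th:main}, the error bound.
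\end{proof}

\subsection{The one-speed equation and lower bounds}
\label{sec:one}

Let $\V$ be the unit sphere, $d\ge2$, $\gamma=\gamma(r,a)$ and $K=K(r,v\cdot v')$. Then $M=1/|\V|$ and $\cK v=K_1v$, where $K_1(r)$ is the mean scattering cosine. With $m_2=\int a^2p_0\dd a$, Eq.~\eqref{eq:DA} becomes
\[
\cD_\infty u=\frac1d\diverg\Big[\frac12\nabla\Big(\frac{m_2u}{m}\Big)+\frac{mK_1}{1-K_1}\nabla u-\frac um\int_0^\infty a^2\,\nabla_yp|_{y=0}\dd a\Big].
\]
If $\gamma$ does not depend on $r$, this is $\diverg(D\nabla u)$ with $D=\frac md\big[\frac{m_2}{2m^2}+\frac{K_1}{1-K_1}\big]$, which is the coefficient of Ref.~\cite{Ruk}.

In the rest of this section the medium is homogeneous, $P=p$, and $Q=S$ is the survival probability.

\begin{theorem}\label{th:sharp}
Let $\omega=1$, $F=0$, and let $\chi=\chi(r)\ge0$ be nonzero with $|\chi|_4<\infty$, so that $\psi^\inn=0$. The following holds for every $T>0$ and small $\eps$.
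\begin{enumerate}
\item[(a)] Every function $\varphi(r,v,\tau)$ that is even in $v$ satisfies $\sup_{\tau\le T/\theta}\|\psi-\varphi\|\ge c\theta/\eps$. If $m_2<\infty$, or $S$ is regularly varying with index $-\nu$, $1<\nu\le2$, then $\theta/\eps\ge c\beta$. In these cases no choice of the outer equation improves the order in Theorem~\ref{th:main}.
\item[(b)] If $m_2<\infty$, the error of the diffusion approximation satisfies
\[
c[\eps+\varrho(\eps)]\le\sup_{\tau\le T/\eps^2}\|\psi(\tau)-Mu(\eps^2\tau)\|\le C[\eps+\varrho(\eps)] .
\]
For $0<\kappa\le1$ it is $O(\eps^\kappa)$ if and only if $S(a)=O(a^{-2-\kappa})$.
\end{enumerate}
\end{theorem}

\begin{proof}
We fix a wave vector $k\ne0$ at which the Fourier transform $\hat n_0(k)$ is nonzero. Let $j(x)$ be the average of $\cos(xv_1)$ over the sphere. Then $\hat n(k,\tau)=\e^{-\varLambda\tau}\hat n_0(k)$, where
\[
\varLambda=\eps^2D_A|k|^2+\frac1m\int_A^\infty p(a)[1-j(\eps a|k|)]\dd a .
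\]
Since $d\ge2$, we have $1-j(x)\asymp\min(x^2,1)$. Hence $\varLambda\asymp\theta$.

(a) By Theorem~\ref{th:main}, $\av{\hat\psi}(k,\tau)$ changes by at least $c-C\beta$ between $\tau=0$ and $\tau=T/\theta$. On the other hand, $\pd_\tau\av\psi+\eps\diverg\av{v\psi}=0$. So this change is at most $\eps|k|T\theta^{-1}\sup_\tau\|\psi_{\mathrm{odd}}\|$. The first claim follows, because $\|\psi-\varphi\|\ge\|\psi_{\mathrm{odd}}\|$.

Next, $\beta=\theta/\eps+\int_{1/\eps}^\infty S\dd a$. If $m_2<\infty$, the integral is $O(\eps)$. In the regularly varying case it is $O(S(1/\eps)/\eps)$ by Karamata's theorem, and $S(1/\eps)\le2\theta$. In both cases $\beta\le C\theta/\eps$.

(b) The upper bound is Theorem~\ref{th:diff}. Part (a) gives the lower bound $c\eps$. Further, $x^2/(2d)-1+j(x)\asymp\min(x^4,x^2)$. With $x=\eps a|k|$ this yields
\[
\eps^2D|k|^2-\varLambda=\frac1m\int_A^\infty p(a)\Big[\frac{x^2}{2d}-1+j(x)\Big]\dd a\ge c\eps^2\varrho-C\eps^4 .
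\]
At $\tau=T/\eps^2$ we therefore have $|\hat n(k,\tau)-\hat u(k,T)|\ge c\varrho-C\eps^2$. By Theorem~\ref{th:main} the error is at least $c\varrho-C\eps$. A suitable convex combination of the two lower bounds is at least $c(\eps+\varrho)$.

Finally, $\varrho(\eps)\ge S(1/\eps)/(4\eps^2)$, while $S=O(a^{-2-\kappa})$ implies $\varrho=O(\eps^\kappa)$.
\end{proof}

For instance, if $S\asymp(1+a)^{-\nu}$ with $2<\nu<3$, the diffusion approximation has an error of order $\eps^{\nu-2}$. The outer equation \eqref{eq:outer} has an error of order $\eps$ for the same distribution.

We conclude by comparing the inner solutions. For a constant kernel $K$ and arbitrary $\chi$, Eq.~\eqref{eq:inner} gives
\[
\psi^\inn=S(\tau)\big(\chi-\av\chi/|\V|\big),
\]
since particles that have collided are isotropic and the number of particles is conserved. The inner solution of Ref.~\cite{Ruk} has $\e^{-\tau/m}$ in place of $S(\tau)$. For anisotropic $\chi$ it therefore has an error of order one at $t\sim\eps$, unless the distribution is exponential. The reason is that all terms in the expansion of the memory kernel are of the same order in the inner variable.

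In the multi-speed case the initial value of the outer solution is fixed in Ref.~\cite{Ruk} by orthogonality to $\varPsi$ in $L^2(\V)$. In general this does not conserve the number of particles, and Theorem~\ref{th:main} replaces it with $n_0=\av\chi$.

\appendix

\section{The scattering operator and the diffusion matrix}
\label{app:K}

We split the scattering operator as
\[
\cK f=\cK'f+\kappa_0\av f,\qquad \kappa_0=K_{\min}/2,\qquad q=1-\kappa_0|\V|\in(0,1).
\]
The kernel of $\cK'$ is positive and $\av{\cK'f}=q\av f$. Hence $\cR=(\cI-\cK')^{-1}$ exists in $L^1(\V)$, and $\av{\cR f}=\av f/(1-q)$. The operator $\cR-\cI=\cK'+\cK'\cR\cK'$ has a kernel that is bounded together with its $r$-derivatives up to order $8$. By (A1), $\cR$ preserves parity.

If $\av f=0$, then $\cK\cR f=\cK'\cR f$, so $(\cI-\cK)\cR f=f$. The function $\varPsi=\kappa_0\cR1$ satisfies $\av\varPsi=1$ and $\varPsi=\cK\varPsi\ge K_{\min}$.

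Let $e$ be a unit vector, $g=m\,v\cdot e$ and $m_2^A=\int_0^Aa^2p_0\dd a$. Eq.~\eqref{eq:DA} gives
\[
e\cdot D_Ae=\tfrac12\av{(m_2^A-m^2)(v\cdot e)^2\varPhi}+\tfrac12\av{g^2\varPhi}+\av{g\,\cR\cK(g\varPhi)} .
\]
The function $h=\cR^*g$ is odd, and $g=h-\cK^*h$. Using $\cK\varPhi=\varPhi$, we write the sum of the last two terms as
\[
\tfrac12\av{\varPhi(h-\cK^*h)(h+\cK^*h)}=\tfrac12\av{\varPhi\,[\cK^*(h^2)-(\cK^*h)^2]} .
\]
The square bracket is the variance of $h$ with respect to $K(r,\cdot,v')$. Since $\av h=0$, it is at least $K_{\min}\av{h^2}\ge c\av{g^2}\ge c$.

By the Cauchy--Schwarz inequality, $m_2^A\ge(\int_0^Aap_0\dd a)^2$. Moreover, $\int_A^\infty ap_0\dd a\le AQ(A)+\int_A^\infty Q\dd a\to0$. Hence $m_2^A-m^2\ge-o(1)$ uniformly as $A\to\infty$, and $e\cdot D_Ae\ge c$ for large $A$.

\section{The estimate for the outer equation}
\label{app:energy}

We split $\cJ_\eps=\cJ'+\cJ''$ into the parts $A<a\le1/\eps$ and $a>1/\eps$. By translation invariance, $|\cJ''n|_k\le CQ(1/\eps)|n|_k\le C\theta|n|_k$. We shall prove that
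\begin{equation}\label{eq:en}
\big((\cL_\eps-\cJ'')n,n\big)_{k,z}\le C\theta\|n\|_{k,z}^2
\end{equation}
uniformly in $z$, where $(\cdot,\cdot)_{k,z}$ is the scalar product of the norm $\|\cdot\|_{k,z}$.

For fixed $\eps$ the operator $\cL_\eps-\cJ''$ is a bounded perturbation of a uniformly elliptic operator, so it generates a semigroup on $H^k$. By Eq.~\eqref{eq:en} this semigroup is bounded by $\e^{C\theta\tau}$ in each norm $\|\cdot\|_{k,z}$, and hence in $|\cdot|_k$. Adding the bounded perturbation $\cJ''$ then proves Lemma~\ref{lem:energy}.

For the local part, we integrate by parts once and use $|\nabla W_z|\le W_z$. This gives
\[
(\cD_An,n)_{k,z}\le-c\|\nabla n\|_{k,z}^2+C\|\nabla n\|_{k,z}\|n\|_{k,z}+C\|n\|_{k,z}^2\le C\|n\|_{k,z}^2 .
\]
The absorption term is estimated by (A5).

For $\cJ'$ we fix $v$ and $a\le1/\eps$, so that $y=\eps av$ is bounded. We put $b(r,y)=\varPhi(r,v)p(r,y,v,a)$ and $\Delta_yf=f(\cdot+y)-f$. Then
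\[
G_{\varPhi n}(y)+G_{\varPhi n}(-y)=-\Delta_{-y}(b_1\Delta_yn+b_2n),\qquad b_1=b(r+y,-y),\quad b_2=b_1-b(r,y).
\]
By (A3), $|\pd^\mu b|\le C\sqrt{Pb}$. In particular, $\sqrt b$ is Lipschitz in $(r,y)$ with the constant $C\sqrt P$. The mean value theorem then gives, for $|\mu|\le4$,
\[
0\le b_1\le CP,\qquad|\pd^\mu b_1|\le C\sqrt{Pb_1},\qquad |\pd^\mu b_2|\le C\big(|y|\sqrt{Pb_1}+|y|^2P\big).
\]
Let $|\mu|\le k$, $\phi=\pd^\mu n$ and
\[
U(r)=\sum_{|\mu'|\le k}\Big(|\pd^{\mu'}n(r)|+|\pd^{\mu'}n(r+y)|+\int_0^1|\pd^{\mu'}n(r+xy)|\dd x\Big).
\]
Since $y$ is bounded, $\|U\|_{0,z}\le C\|n\|_{k,z}$. We also have $|\Delta_y\phi|\le U$, and $|\Delta_y\pd^{\mu'}n|\le C|y|U$ for $|\mu'|<k$. Leibniz's rule yields
\begin{align*}
\pd^\mu(b_1\Delta_yn+b_2n)&=b_1\Delta_y\phi+O\big(|y|\sqrt{Pb_1}\,U+|y|^2PU\big),\\
\Delta_y(\phi W_z)&=W_z\big[\Delta_y\phi+O(|y|U)\big].
\end{align*}
The adjoint of $\Delta_{-y}$ is $\Delta_y$. Therefore
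\begin{multline*}
\int\pd^\mu[G_{\varPhi n}(y)+G_{\varPhi n}(-y)]\,\phi W_z\dd r\\
\le\int\Big[-b_1|\Delta_y\phi|^2+C|y|\sqrt{Pb_1}\,U|\Delta_y\phi|+C|y|^2PU^2\Big]W_z\dd r\le CP|y|^2\|n\|_{k,z}^2 .
\end{multline*}
We sum over $\mu$, integrate over $a$ and $v$, and use Eq.~\eqref{eq:mom}. This gives $(\cJ'n,n)_{k,z}\le C\theta\|n\|_{k,z}^2$ and completes the proof of Eq.~\eqref{eq:en}.

\section{The initial layer}
\label{app:layer}

Here we prove Lemma~\ref{lem:layer}. We fix $r$; all constants are uniform in $r$. For a measure $x$ on $[0,\infty)$ with values in $L^1(\V)$ we put
\[
[x]_\lambda=\int\big(1+\min(\tau,1/\lambda)\big)\av{|x|},\qquad 0\le\lambda\le1,
\]
where the weight is $1+\tau$ for $\lambda=0$. We use the same notation for scalar functions.

Since $p_0$ has a bounded mean, $[\cK'p_0*x]_\lambda\le q[x]_\lambda+C\int\av{|x|}$. By iteration, the operator
\[
\cU=\sum_{j\ge0}(\cK'p_0*)^j
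\]
is bounded in $[\cdot]_\lambda$, uniformly in $\lambda$. By (A2) and (A3) the same is true of $\nabla\cU=\cU\,(\nabla(\cK'p_0)*)\,\cU$. Both operators are also bounded in the norm $\int\e^{-\lambda\tau}\av{|x|}$.

The free term $g=\chi\delta-\cK S_0\varPhi n_0$ of Eq.~\eqref{eq:etai} has zero total mass, because $n_0=\av\chi$ and $\av M=1$. Since $S_0\le Q$ and $|\nabla S_0|\le CQ$,
\[
[g]_\lambda+[\nabla g]_\lambda\le CH,\qquad H=\lambda^{-1}\beta(\lambda)\av{|\chi|+|\nabla\chi|} .
\]
The splitting of $\cK$ reduces Eq.~\eqref{eq:etai} to a scalar renewal equation for $\phi=\av{p_0*\eta^\inn}$:
\begin{equation}\label{eq:scalar}
\eta^\inn=\cU(g+\kappa_0\phi),\qquad \phi=f+h*\phi,\qquad f=\av{p_0*\cU g},\qquad h=\kappa_0\av{p_0*\cU\delta} .
\end{equation}
Here $\phi$ and $\delta$ are regarded as constant in $v$. Counting masses gives $\int h\dd\tau=\kappa_0|\V|/(1-q)=1$ and $\int f\dd\tau=0$. Besides, $[h]_0+[\nabla h]_0\le C$ and $[f]_\lambda+[\nabla f]_\lambda\le CH$.

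Let $\bar h(\tau)=\int_\tau^\infty h$ and $\bar f(\tau)=\int_\tau^\infty f=-\int_0^\tau f$. Adding to the scalar equation its primitive, we obtain
\[
B*\phi=f-\bar f,\qquad B=\delta-h+\bar h .
\]
We use the Paley--Wiener theorem~\cite[Ch.~2, Sec.~4]{GLS}: if $f_1\in L^1(0,\infty)$ and the Laplace transform of $\delta+f_1$ has no zeros in $\operatorname{Re}s\ge0$, then $\delta+f_1$ has a convolution inverse $\delta+f_2$ with $f_2\in L^1(0,\infty)$.

The Laplace transform of $B$ is $(1-\hat h(s))(1+1/s)$ for $s\ne0$, and it equals the mean of $h$ at $s=0$. For any probability density $h$ with a finite mean it has no zeros in $\operatorname{Re}s\ge0$. Hence $Z=B^{-1}$ is a finite measure.

To bound $Z$ uniformly in $r$, we show that the densities $h$ form a relatively compact set in $L^1((1+\tau)\dd\tau)$. By Eq.~\eqref{eq:scalar}, $h$ is a mixture of translates of the densities $p(r,0,v,\cdot)$. So by (A4) these densities $h$ are equicontinuous under translations in $L^1$.

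Next, the $j$-th term of the series for $h$ has mass $(1-q)q^j$ and describes the sum of $j+1$ run durations. The function $\vartheta(\tau)=\tau\min(\lambda'\tau,1)$ satisfies $\vartheta(a_0+\dots+a_j)\le(j+1)^2\sum_i\vartheta(a_i)$. By Eq.~\eqref{eq:mom},
\[
\int_{1/\lambda'}^\infty\tau h\dd\tau\le\int\vartheta h\dd\tau\le C\sum_j(j+1)^3q^j\beta(\lambda')\to0\qquad\text{as }\lambda'\to0 .
\]
Relative compactness follows from the Kolmogorov--Riesz theorem. The closure consists of probability densities with a finite mean, and the map $h\mapsto B^{-1}$ is continuous on it. Hence the total variation of $Z$ is bounded uniformly in $r$, and so is that of $\nabla Z=-Z*Z*\nabla B$.

Finally,
\[
\int_0^\infty\e^{-\lambda\tau}|\bar f|\dd\tau\le\int_0^\infty\min(\tau,1/\lambda)|f|\dd\tau\le CH,
\]
and the same holds for $\nabla\bar f$. Since $\phi=Z*(f-\bar f)$, we get $\int\e^{-\lambda\tau}(|\phi|+|\nabla\phi|)\dd\tau\le CH$. The first formula in Eq.~\eqref{eq:scalar} now yields
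\[
\int_{[0,\infty)}\e^{-\lambda\tau}\av{|\eta^\inn|+|\nabla\eta^\inn|}\le CH .
\]
Integration over $r$ proves Lemma~\ref{lem:layer}.

\begin{thebibliography}{99}\small
\bibitem{DM} J.\,J.~Duderstadt, W.\,R.~Martin, \emph{Transport Theory}, Wiley, 1979.
\bibitem{LV} E.\,W.~Larsen, R.~Vasques, A generalized linear Boltzmann equation for non-classical particle transport, J. Quant. Spectrosc. Radiat. Transfer \textbf{112}, 619 (2011).
\bibitem{ZDK} V.~Zaburdaev, S.~Denisov, J.~Klafter, L\'evy walks, Rev. Mod. Phys. \textbf{87}, 483 (2015).
\bibitem{Alt} W.~Alt, Biased random walk models for chemotaxis and related diffusion approximations, J. Math. Biol. \textbf{9}, 147 (1980).
\bibitem{Ruk} S.\,A.~Rukolaine, Linear Boltzmann-like equation, describing non-classical particle transport, and related asymptotic solutions for small mean free paths, arXiv:1502.05972 (2015).
\bibitem{LK} E.\,W.~Larsen, J.\,B.~Keller, Asymptotic solution of neutron transport problems for small mean free paths, J. Math. Phys. \textbf{15}, 75 (1974).
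\bibitem{FG} M.~Frank, T.~Goudon, On a generalized Boltzmann equation for non-classical particle transport, Kinet. Relat. Models \textbf{3}, 395 (2010).
\bibitem{FS} M.~Frank, W.~Sun, Fractional diffusion limits of non-classical transport equations, arXiv:1607.04028 (2016).
\bibitem{EGP} G.~Estrada-Rodriguez, H.~Gimperlein, K.\,J.~Painter, Fractional Patlak--Keller--Segel equations for chemotactic superdiffusion, SIAM J. Appl. Math. \textbf{78}, 1155 (2018).
\bibitem{KL} V.\,S.~Koroliuk, N.~Limnios, \emph{Stochastic Systems in Merging Phase Space}, World Scientific, 2005.
\bibitem{AKS} S.~Albeverio, V.\,S.~Koroliuk, I.\,V.~Samoilenko, Asymptotic expansion of semi-Markov random evolutions, arXiv:0911.0162 (2009).
\bibitem{JKO} M.~Jara, T.~Komorowski, S.~Olla, Limit theorems for additive functionals of a Markov chain, Ann. Appl. Probab. \textbf{19}, 2270 (2009).
\bibitem{MMM} A.~Mellet, S.~Mischler, C.~Mouhot, Fractional diffusion limit for collisional kinetic equations, Arch. Ration. Mech. Anal. \textbf{199}, 493 (2011).
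\bibitem{BM} E.~Bouin, C.~Mouhot, Quantitative fluid approximation in transport theory: a unified approach, Probab. Math. Phys. \textbf{3}, 491 (2022).
\bibitem{BGLQ} H.~Berry, P.~Gabriel, T.~Lepoutre, N.~Quiblier, Subdiffusive fractional limit of a jump-renewal equation, arXiv:2601.08650 (2026).
\bibitem{PT} B.~Perthame, M.~Tang, Deriving subdiffusion equations from general renewal--jump dynamics, arXiv:2608.26740 (2026).
\bibitem{Fac} L.~Facciaroni, From non-Markovian random flights and non-local linear Boltzmann equations to anomalous diffusion, arXiv:2611.39589 (2026).
\bibitem{GK} B.\,V.~Gnedenko, A.\,N.~Kolmogorov, \emph{Limit Distributions for Sums of Independent Random Variables}, Addison-Wesley, 1954.
\bibitem{Hall} P.~Hall, \emph{Rates of Convergence in the Central Limit Theorem}, Pitman, 1982.
\bibitem{Num} E.~Nummelin, \emph{General Irreducible Markov Chains and Non-Negative Operators}, Cambridge University Press, 1984.
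\bibitem{Stone} C.~Stone, On absolutely continuous components and renewal theory, Ann. Math. Statist. \textbf{37}, 271 (1966).
\bibitem{GLS} G.~Gripenberg, S.-O.~Londen, O.~Staffans, \emph{Volterra Integral and Functional Equations}, Cambridge University Press, 1990.
\end{thebibliography}

\end{document}
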